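\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\D}{{\mathcal{D}}}
\newcommand{\e}{\epsilon}
\begin{document}

\title{The Thompson group $T$ and the pure part of the braided
Ptolemy-Thompson group $T^*$ are combable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Funar and Kapoudjian states that the braided Ptolemy-Thompson
group $T^*$ and the Thompson group $T$ are asynchronously combable.
We give a short proof, based on the Gray code, that $T$ is even
synchronously combable. For $T^*$ we recover only part of their theorem.
The subgroup which keeps every puncture with its cusp is asynchronously
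combable, and $T^*$ has a combing whose fellow traveler constant depends
only on the number of misplaced punctures. We do not obtain a uniform
constant on $T^*$.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}
\subsection{Statements and results}

The Thompson groups $F\subset T$ record the ways of moving brackets in a
linear or cyclic product (\cite{CFP}). Their extensions by braid groups go
back to P.~Greenberg and V.~Sergiescu (\cite{GS}). L.~Funar and
C.~Kapoudjian (\cite{FK1}) realized such an extension
\[1\to B_\infty\to T^*\to T\to 1\]
as a mapping class group of an infinite planar surface, and found that it
has a finite presentation.

The main theorem of their paper \cite{FK2} is that $T^*$ is asynchronously
combable, with the case of $T$ as a corollary of the proof. The argument
adapts the normal forms of L.~Mosher (\cite{Mo}) through a long analysis of
arcs in punctured triangulations. We know of no other proof for either
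group. It has since been shown that braided Ptolemy-Thompson groups are of
type ${\rm F}_\infty$ (\cite{GLU}), that $T$ has quadratic Dehn function
(\cite{Mi}), and that $F$ is not asynchronously automatic (\cite{BBJM}).

This paper comes from an attempt to find a short proof of the theorem of
\cite{FK2}. The attempt succeeds for $T$, with a stronger conclusion.

\begin{theorem}\label{T}
The Thompson groups $T$ and $F$ are synchronously combable, hence
asynchronously combable.
\end{theorem}

Each puncture of the surface can be attached to a cusp, and an element
$g\in T^*$ carries all but finitely many punctures along with their cusps.
We call the number of exceptions the {\em defect} $\mu(g)$; see
Definition \ref{defect}. Multiplication by pure braids does not change the
defect, and every element of $T$ has a lift of defect at most $3$.

\begin{theorem}\label{H}
The subgroup $H=\{g\in T^*:\mu(g)=0\}$ is finitely generated and
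asynchronously combable.
\end{theorem}

\begin{theorem}\label{Tstar}
There are a combing of $T^*$ and a function $K$ such that the paths of any
two elements $g,g'$ at distance one are asynchronous $K(\mu(g))$-fellow
travelers.
\end{theorem}

{\bf These results fall short of the main theorem of \cite{FK2}}, in which
$K$ is constant. We show in section \ref{limits} that the dependence on the
defect cannot be removed for our combing. Nor do we obtain the departure
function considered in the last section of \cite{FK2}. No result of that
paper is used below.

The idea is to simplify an element by erasing the leaves of its tree one at
a time. Neighbors in the Cayley graph differ only near the root, and erasing
preserves this. The difficulty is to reach a deep leaf without pushing the
top of the tree, where the difference lies, far from the root. The solution
of the Chinese rings puzzle, that is the Gray code (\cite[7.2.1.1]{Kn}),
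does exactly this, in exponentially many moves.

The other ingredients are known. Erasing leaves is a standard tool for
rotation distances (\cite{De}). The last term of our Gray path is essentially
the move-to-root operation on search trees (\cite{AM}). Y.~Kodama
(\cite{Ko}) recently used such an operation to construct quasi-retractions
$T\to F$ and $F\to F\times F$. What we add is a path to this last term which
is stable under changes near the root. For the braids we use band generators
(\cite{BKL}) and Artin's normal form (\cite{Ar}), and we argue as
M.~Bridson does for semidirect products (\cite{Br}).

\subsection{Definition of the groups $T$ and $T^*$}

Let $S^1=\R/\Z$. A {\em standard interval}
$[i2^{-j},(i+1)2^{-j}]\subset[0,1]$ is regarded as an affine path
$[0,1]\to S^1$. If a path $A$ ends where $A'$ starts, then $AA'$ is their
concatenation, which spends half of the time on each. This operation is not
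associative, and $AA'$ determines its two {\em halves} $A$ and $A'$.
The halves of a standard interval $J$ are denoted by $J^-$ and $J^+$.

A {\em product} of $A_1,\dots,A_r$ is a path obtained by concatenating all
of them, once each, in some order and with some bracketing. An {\em arc} is
a product of standard intervals of total length at most $1$. The
{\em factors} of an arc are the arc itself, its halves, their halves,
and so on.

\begin{definition}
The group $T$ consists of the arcs of length $1$, read as homeomorphisms of
$S^1$. Those which start at $0$ form the subgroup $F$.
\end{definition}

This is the usual definition by pairs of trees: the bracketing is the source
tree, and the standard intervals are the leaves of the target tree.

Thicken the planar trivalent tree, puncture the middle of each edge, and cut
the surface into hexagons by segments through the punctures. The group $T^*$
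consists of the mapping classes which preserve the orientation and, outside
finitely many hexagons, send hexagons to hexagons. It is finitely generated
(\cite{FK1}). We will work with a description by braids.

View $S^1$ as the boundary of a disk $\Delta$. Let $Q\subset S^1$ be the set
of dyadic points and let $Z=\{0,\frac12,\frac34\}$. A {\em braid supported
on} a finite set $W\subset Q$ is a homotopy class of motions without
collisions, from one subset of $Q$ to another, in which the points outside
$W$ are at rest and the others stay in ${\rm int}(\Delta)\cup W$. The set $W$
may always be enlarged. Braids are composed from left to right, and $T$ acts
on them by radial extension.

\begin{lemma}
The group $T^*$ is isomorphic to the group of pairs $(b,f)$, where $f\in T$
and $b$ is a braid from $Q-Z$ to $Q-f(Z)$, with the law
\[(b,f)(b',f')=(b\cdot f(b'),\,f\circ f').\]
\end{lemma}
\begin{proof}
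Shrink each boundary line of the surface to a cusp. The hexagons become the
triangles of the dyadic tessellation of $\Delta$, the central one having
vertex set $Z$. Each edge borders one triangle on the side away from the
central triangle. Slide its puncture across that triangle until it lies next
to the opposite vertex. This puts one puncture next to each point of $Q-Z$,
and rigid maps between branches commute with these slides.

An element lying over $f$ is then given by a mapping class from a large
polygon with vertex set $W$, punctured next to $W-Z$, to the polygon with
vertex set $f(W)$, punctured next to $f(W)-Z$. By the description of braid
groups as mapping class groups (\cite{Bi}), this class is uniquely of the
form ${\rm Push}(b)^{-1}\circ\tilde f$, where $\tilde f$ carries each
puncture along with its vertex and $b$ is supported on $f(W)$. Enlarging the
polygon adds strands at rest. The law follows from
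$\tilde f\,{\rm Push}(b')\tilde f^{-1}={\rm Push}(f(b'))$.
\end{proof}

\begin{definition}\label{defect}
The defect $\mu(g)$ of $g=(b,f)$ is the number of strands of $b$ which do not
end where they start.
\end{definition}

Thus $H$ is the semidirect product of the infinite pure braid group by the
stabilizer of $Z$ in $T$. It has infinite index in $T^*$.

\subsection{Preliminaries on combings}

A {\em combing} of a finitely generated group chooses, for each $g$, a path
$\sigma_g$ in the Cayley graph which starts at $1$ and is eventually constant
at $g$. As in \cite{Br,FK2}, there is no condition on its length. We allow
pauses, which can be replaced by moves back and forth along an edge.

Two paths are {\em synchronous $K$-fellow travelers} if they are within
distance $K$ at all times. They are {\em asynchronous $K$-fellow travelers}
if this holds after monotone reparametrizations. The group is
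{\em (a)synchronously combable} if, for some combing and some $K$, the paths
of any two elements at distance one are (a)synchronous $K$-fellow travelers.
The combing is then called {\em (a)synchronously bounded}, and the paths of
elements at distance $m$ are $mK$-fellow travelers.

\section{The Thompson group $T$ is synchronously combable}
\subsection{The word metric in terms of arcs}

\begin{definition}
Two elements of $T$ are $r$-close if they are products of the same family of
at most $r$ arcs.
\end{definition}

The ways of writing $f\in T$ as a product of $r$ arcs correspond to the
partitions of $[0,1]$ into standard intervals $I_1,\dots,I_r$, the arcs being
the factors $f\circ I_i$. Hence $f$ and $f'$ are $r$-close if and only if
$f^{-1}\circ f'$ belongs to the finite set $S_r\subset T$ of products of at
most $r$ standard intervals. We will use the generating set $S_6$; the
construction below shows that it generates.

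Two standard intervals are nested or have disjoint interiors. Therefore, if
$f$ is a product of $A_1,\dots,A_r$, every factor of $f$ is either a factor of
one $A_i$ or a product of several of them. Moreover, two decompositions of
$f$ into $r$ and $s$ arcs have a common refinement with at most $r+s$ arcs.

\subsection{The Gray code}

The Gray code $G_N$ lists the binary words of length $N$, beginning with
$0\cdots0$. One has $G_1=(0,1)$, and $G_{N+1}$ is obtained by replacing the
successive words $w$ of $G_N$ alternately by $w0,w1$ and by $w1,w0$.
By induction, the odd-numbered steps change the last digit, and the
even-numbered steps change the digit just before the last $1$.

Let $E_N$ be the part of $G_N$ from $0\cdots0$ to $1\cdots1$, read backwards.
It has two properties:
\begin{enumerate}
\item[(G1)] Consecutive words differ in one digit, and what follows that
digit is either empty or a $1$ followed only by zeros.
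\item[(G2)] Deleting last digits turns $E_{N+1}$ into $E_N$, with repetitions.
\end{enumerate}

\subsection{Bringing a factor to the top}

Let $V$ be a factor of $f\in T$, and let $V=V_0,V_1,\dots,V_k=f$ be the
factors containing it, in increasing order. Then $V_i=C_iV_{i-1}$ or
$V_i=V_{i-1}C_i$, and we call $i$ a left or a right index accordingly.
For a block $B$ of consecutive indices, with left indices $i_1<\dots<i_p$ and
right indices $j_1<\dots<j_q$, put
\[L_B=C_{i_p}(\cdots(C_{i_2}C_{i_1})),\qquad
R_B=((C_{j_1}C_{j_2})\cdots)C_{j_q},\qquad B*X=(L_BX)R_B.\]
Empty products are omitted. Given a binary word $\e$ of length $N\geq k$, cut
$\{1,\dots,k\}$ after each $i$ with $\e_i=1$. If $B_1<\dots<B_m$ are the
resulting blocks, set
\[f^\e=B_m*(\cdots*(B_1*V))\in T.\]
Thus $f^{1\cdots1}=f$, while $\hat f=f^{0\cdots0}$ has the form $(LV)R$.
Here $L$ is what remains of the bracketed expression of $f$ when $V$ and
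everything to its right is erased, and symmetrically for $R$.

\begin{definition}
The Gray path of $(f,V)$ is the sequence $(f^\e)_{\e\in E_N}$, which leads
from $f$ to $\hat f$.
\end{definition}

By (G2), changing $N$ only changes the repetitions. For example, when there
are four indices, all of them right, and we write $i$ for $C_i$, the path is
\begin{gather*}
(((V1)2)3)4,\qquad ((V1)2)(34),\qquad (V(12))(34),\\
((V(12))3)4,\qquad (V((12)3))4,\qquad V(((12)3)4).
\end{gather*}
Notice that the top factor $C_4$ never sinks.

\begin{lemma}[Gray lemma]\label{gray}
Let $f$ be a product of $A_1,\dots,A_r$ and let $V$ be a factor of $f$.
\begin{enumerate}
\item Consecutive terms of the Gray path are $6$-close.
\item If $V$ is a product of some of the $A_i$, then every $f^\e$ is a product
of $A_1,\dots,A_r$.
\item If $V$ is a factor of $A_1$, then $f^\e$ is a product of
$A_2,\dots,A_r$ and of at most three further arcs. These subdivide the image
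of $A_1$, and they depend only on $A_1$, $V$ and $\e$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that the digit $i$ changes. We may assume $i<k$, since otherwise
the two terms are equal. By (G1) the two lists of blocks agree, except that
one ends with $B,\{i+1\},B'$ and the other with $B\cup\{i+1\},B'$, where
$B'=\{i+2,\dots,k\}$ may be empty. Let $X$ be the arc produced by the earlier
blocks. Both terms are products of $X,L_B,R_B,C_{i+1},L_{B'},R_{B'}$.

(2) In this case every $C_i$ is a product of some of $A_1,\dots,A_r$.

(3) We have $A_1=V_j$ for some $j$, and by (2) we may assume $j>0$. The $C_i$
with $i\leq j$ depend only on $A_1$ and $V$. Those with $i>j$ are products of
some of $A_2,\dots,A_r$. Let $B$ be the block containing $j$, let $X$ be the
arc produced by the earlier blocks, and let $B'=B\cap[1,j]$. Then $L_B$ is a
product of $L_{B'}$ and of some $C_i$ with $i>j$, and likewise for $R_B$.
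So the three arcs are $L_{B'}$, $X$ and $R_{B'}$.
\end{proof}

\subsection{Normal forms for elements of $T$}

Let $\D_1=\{[0,1]\}$, and obtain the partition $\D_{n+1}$ by halving the
rightmost longest interval $J_n$ of $\D_n$ at its midpoint $q_n$. Let $Q_n$ be
the set of endpoints of $\D_n$, so that $Q_3=Z$. An arc has {\em level} $n$ if
it is a product of intervals of $\D_n$, which we call its letters. It then has
level $n+1$ as well. The elements of $T$ of level $n$ form a set $T_n$.
We have $T_1=\{1\}$ and $\bigcup T_n=T$. An element of $T_{n+1}$ lies in $T_n$
exactly when $J_n$ is one of its factors.

Define $\rho_n:T_{n+1}\to T_n$ by erasing the letter $J_n^+$ and writing $J_n$
in place of $J_n^-$. This map is the identity on $T_n$.

\begin{lemma}\label{erase}
Let $f,f'\in T_{n+1}$.
\begin{enumerate}
\item If $f,f'$ are products of the same $r$ arcs of level $n+1$, then
$\rho_nf,\rho_nf'$ are products of the same family of at most $r$ arcs of
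level $n$. All endpoints of the old arcs, except $q_n$, are endpoints of the
new ones.
\item The Gray paths of $(f,J_n^+)$ and $(\rho_nf,J_n^+)$ end at $2$-close
elements.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), erase and rename inside each arc, discarding an arc equal to $J_n^+$.
An arc which does not start at $q_n$ keeps its starting point.

For (2), note that $f$ and $\rho_nf$, written at level $n+1$, give the same
bracketed expression $X$ when $J_n^+$ is erased. If $J_n^+$ is not the first
letter of $f$, it follows $J_n^-$ in both. Then $L$ and $R$ are the same for
both, and the two ends are equal. Otherwise the ends are $J_n^+X$ and $XJ_n^+$.
\end{proof}

For $f\in T_{n+1}-T_n$, let $\pi_n(f)$ be the Gray path of $(f,J_n^+)$
followed by the reversed Gray path of $(\rho_nf,J_n^+)$, both indexed by
$E_n$. It leads from $f$ to $\rho_nf$ in the Cayley graph of $S_6$, and its
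length depends only on $n$. For $f\in T_n$, let $\pi_n(f)$ be the constant
path of the same length.

Given $f\in T$, put $f_n=f$ for large $n$, and $f_n=\rho_nf_{n+1}$ for all $n$.

\begin{definition}
The combing path $\sigma_f$ starts at $f_1=1$ and runs backwards through
$\pi_1(f_2)$, then backwards through $\pi_2(f_3)$, and so on.
\end{definition}

\subsection{The combing of $T$ is synchronously bounded}

\begin{proposition}
If two elements of $T$ are $r$-close, their combing paths are $(r+2)$-close
at every integer time.
\end{proposition}
\begin{proof}
The common arcs all have level $N$, for some large $N$. Fix $n$, and let
$f,f'$ be the images of our two elements in $T_{n+1}$. By Lemma
\ref{erase}(1) they are products of the same arcs $A_i$ of level $n+1$, at
most $r$ in number. We compare $\pi_n(f)$ with $\pi_n(f')$.

If both elements lie in $T_n$, both paths are constant. If neither does, the
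letter $J_n^+$ is a factor of one common arc. We apply Lemma \ref{gray}(3)
to $f,f'$ and then to $\rho_nf,\rho_nf'$.

Suppose finally that $f'\in T_n$ and $f\notin T_n$. Then $J_n$ is a factor of
$f'$ but of no $A_i$, so $J_n^-$ and $J_n^+$ are two of the $A_i$. Hence
$\rho_nf$ is a product of the $A_i$. By Lemma \ref{gray}(2), so is every term
of $\pi_n(f)$, and these terms are all $r$-close to $f'$.
\end{proof}

Since $S_8$ is finite, this proves Theorem \ref{T} for $T$. When $f\in F$, all
terms of $\sigma_f$ start at $0$, because $q_n\neq0$. The same proof thus
applies to $F$, with the generating set $S_6\cap F$.

\section{Combing the braided Thompson group}
\subsection{States and lifts}

A {\em state} is a pair $(b,f)$, where $f\in T$ and $b$ is any braid starting
at $Q-Z$. Three points of $Q$ are {\em vacant} at the end of $b$, and the
state belongs to $T^*$ when they form the set $f(Z)$.

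The {\em elementary braids} are the half twists and the full twists
$a_{yz}^{\pm1}$, in either direction, along a chord joining two occupied
points $y,z$, and the slides of a point along a chord to a vacant place.
Every braid supported on $W$ is a product of elementary braids along chords
with ends in $W$. For a pure braid the full twists suffice.

\begin{definition}
Two states $(b,f)$ and $(b',f')$ are $r$-close if $f$ and $f'$ are products of
the same family of at most $r$ arcs, and $b^{-1}b'$ is a product of at most
$r$ elementary braids along chords joining endpoints of these arcs.
A subset of $Q$ is $r$-visible in $f$ if it consists of endpoints of a
decomposition of $f$ into at most $r$ arcs.
\end{definition}

By Lemma \ref{gray}, an $r$-visible set stays $(r+2)$-visible along a Gray
path. The union of an $r$-visible and an $s$-visible set is $(r+s)$-visible.

\begin{lemma}\label{states}
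\begin{enumerate}
\item If two states are respectively $r$-close and $s$-close to a third, they
are $(r+s)$-close.
\item There are finite sets $S_r^*$ exhausting $T^*$ such that $g,g'\in T^*$
are $r$-close if and only if $g^{-1}g'\in S_r^*$.
\item If the vacant points are $r$-visible in $f$, then $(b,f)$ is $r$-close to
an element $(b,f')$ of $T^*$. This element lies in $H$ when $b$ is pure.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take a common refinement. For (2), note that
$g^{-1}g'=(f^{-1}(b^{-1}b'),f^{-1}\circ f')$. The map $f^{-1}$ sends
elementary braids to elementary braids, and decompositions of $f$ to standard
partitions of $[0,1]$, of which finitely many have at most $r$ intervals.
For (3), group the arcs into three arcs $A,A',A''$ joining the vacant points,
and put $f'=A(A'A'')$.
\end{proof}

It is therefore enough to construct sequences of states, with bounds on the
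closeness of consecutive terms, on the visibility of the vacant points, and on
the closeness of fellow travelers. We then replace each state by a group
element using (3), and join consecutive elements by geodesics.

Every $y\in Q$ other than $f(0)$ is the point where the halves of a unique
factor $V$ of $f$ meet. We call the Gray path of $(f,V)$ the {\em lift of $y$
in $f$}. The lift of $f(0)$ is the constant path. At the end of its lift,
$y$ is $4$-visible.

\begin{lemma}\label{lift}
Let $f,f'$ be products of the same $r$ arcs, with set of endpoints $W$.
If $y\in W$, all terms of the lift of $y$ in $f$ are products of these arcs.
If $y\notin W$, the lifts of $y$ in $f$ and $f'$ can be run together so that
corresponding terms are products of the same family of at most $r+2$ arcs,
whose endpoints include $W$.
\end{lemma}
\begin{proof}
In the first case the lift is constant or $V$ is a product of some of the
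arcs. In the second case $V$ is a factor of one arc, and is the same for $f$
and $f'$. Apply Lemma \ref{gray} with a common value of $N$.
\end{proof}

\subsection{Normal forms for elements of $H$}

For $n\geq3$, let $P_n$ be the group of pure braids of $Q-Z$ supported on
$Q_n-Z$. We use two classical facts (\cite{Ar}, \cite[Chapter 1]{Bi}).
\begin{enumerate}
\item[(A1)] Erasing the strand $q_n$ is a retraction $P_{n+1}\to P_n$, written
$b\mapsto\bar b$. Its kernel is the free group on the elements
$x_y=a_{yq_n}$, for $y\in Q_n-Z$.
\item[(A2)] For $y,z,t\in Q_n-Z$, conjugation by $a_{yz}^{\pm1}$ sends $x_t$ to
$cx_tc^{-1}$, where $c$ is a word in $x_y,x_z$ of universally bounded length.
\end{enumerate}

Let $(b,f)\in H$, with $b\in P_{n+1}$ and $f\in T_{n+1}$. Write $b=\bar bu$,
where $u$ is a reduced word in the $x_y$. Since $q_n\notin Z$, the pair
$(\bar b,\rho_nf)$ also lies in $H$. The {\em $n$-th stage} leads from $(b,f)$
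to $(\bar b,\rho_nf)$ in three steps.
\begin{enumerate}
\item Keeping $b$, follow the Gray path of $(f,J_n^+)$ to its end $\hat f$.
\item Remove the letters of $u$, from the last to the first. To remove
$x_y^{\pm1}$, run through the lift of $y$ in $\hat f$, delete the letter from
the braid, and return to $\hat f$ along the lift.
\item Keeping $\bar b$, follow the reversed Gray path of $(\rho_nf,J_n^+)$.
\end{enumerate}
The stage is skipped when $f\in T_n$ and $u=1$.

The point $q_n$ is $3$-visible in $\hat f$, so $\{q_n,y\}$ is $9$-visible when
a letter is deleted. Together with Lemmas \ref{gray}(1) and \ref{erase}(2),
this shows that consecutive states are $9$-close. The vacant set $Z$ is
$7$-visible throughout.

Starting from $g\in H$ and a large $n$, we perform the stages in decreasing
order. They pass through elements $g_n=(b_n,f_n)$ and end at $g_3$, which is
$3$-close to $1$. By Lemma \ref{states}, the group $H$ is finitely generated,
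and these sequences, read backwards, define a combing of $H$.

\subsection{The combing of $H$ is asynchronously bounded}

\begin{proof}[Proof of Theorem \ref{H}]
Let $g,g'$ be at distance one in $H$. There is an $r$, depending only on the
generators, such that the following holds for large $n$:
\begin{quote}
$f_n$ and $f'_n$ are products of the same family of at most $r$ arcs of level
$n$, and $b_n^{-1}b'_n$ is a product of at most $r$ full twists along chords
joining endpoints of these arcs.
\end{quote}
Erasing a strand deletes some of these twists and keeps the others. By Lemma
\ref{erase}(1), the statement therefore holds for all $n\geq3$.

We compare the $n$-th stages, and at first we perform both, even if they
should be skipped. Let them start at $(b,f)$ and $(b',f')$, where $b'=ba$.
The word bounded will mean bounded in terms of $r$. Steps 1 and 3 fellow
travel by Lemma \ref{gray}(3), so we consider step 2.

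After a refinement, $\hat f$ and $\hat f'$ are products of a common family of
at most $r+5$ arcs, whose set of endpoints $W$ contains $q_n$ and the ends of
the chords occurring in $a$. Let $U$ be the subgroup generated by the $x_y$
with $y\in W$. Put $\theta(w)=\bar a^{-1}w\bar a$ and $v=\bar a^{-1}a$.
By (A2), $v$ is a bounded word of $U$, and
$\theta(x_y)=c_yx_yc_y^{-1}$ for every $y$, where $c_y$ is a bounded word of
$U$. The same is true of $\theta^{-1}$. The words to be removed in the two
stages are $u$ and $u'=\theta(u)v$. When their prefixes $w$ and $w'$ remain,
the two braids differ by
\[(\bar bw)^{-1}(\bar b\bar aw')=\bar a\cdot\theta(w)^{-1}w'.\]
We will keep $\theta(w)^{-1}w'$ a bounded word of $U$.

Write $u=u_0z_1u_1\cdots z_mu_m$, where $u_i\in U$ and $z_i=x_{y_i}^{\pm1}$
with $y_i\notin W$. Put $c_0=1$, $c_i=c_{y_i}$ for $1\leq i\leq m$, and
$c_{m+1}=v$. Then
\[u'=u'_0z_1u'_1\cdots z_mu'_m,\qquad u'_i=c_i^{-1}\theta(u_i)c_{i+1}\in U.\]
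No $z_i$ cancels here: if $z_{i+1}=z_i^{-1}$, then $u'_i$ is conjugate to
$u_i\neq1$.

We remove $z_i$ from both words at the same time, running the two lifts
together by Lemma \ref{lift}. Both before and after the deletion we have
$\theta(w)^{-1}w'=c_i$.

During the removal of $u_i$ and $u'_i$, all lifts consist of products of the
common arcs, so only the braids have to be compared. The images under $\theta$
of the prefixes of $u_i$ form a quasi-geodesic with bounded constants in the
Cayley tree of $U$, from $1$ to $\theta(u_i)$. The prefixes of $u'_i$,
multiplied on the left by $c_i$, form the geodesic from $c_i$ to
$\theta(u_i)c_{i+1}$. In a tree, such a quasi-geodesic stays near this geodesic
and backtracks by a bounded amount. The two can therefore be traversed
monotonically at bounded distance. This settles step 2.

It remains to consider a stage which is skipped for $g'$ but not for $g$.
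Then $J_n$ is a factor of $f'$ and $u'=1$. Suppose that $J_n$ were a factor of
one of the common arcs of $f$ and $f'$. Then $f\in T_n$, and $q_n$ is not an
endpoint, so that $v=1$ and $u=1$. The stage would be skipped for $g$ too.
Hence $J_n^-$ and $J_n^+$ are two of the common arcs. By Lemma \ref{gray}(2),
all states of the skipped stage are $r$-close to $(b',f')$. Skipping it thus
increases our bound by at most $r$.
\end{proof}

\subsection{From $H$ to $T^*$}

\begin{proof}[Proof of Theorem \ref{Tstar}]
Let $g=(b,f)$, and let $M$ be the set of those $y\in Q$ for which no strand of
$b$ runs from $y$ to $y$. It has $\mu(g)+3$ elements, and it contains $Z$ and
the vacant points. The word bounded will now mean bounded in terms of $\mu(g)$.

Keeping $b$, lift the points of $M$ one after another, in their order in
$[0,1)$. The vacant points stay boundedly visible, and $M$ is boundedly visible
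in the last term $f^\sharp$. Choose a bounded product $e$ of elementary braids
supported on $M$ such that $be$ is pure. By Lemma \ref{states}(3), the state
$(be,f^\sharp)$ is boundedly close to some $h(g)\in H$. From there we follow
the combing of $H$ to the identity. The reverse of this path is $\sigma_g$.

Let $g'$ be at distance one from $g$. The two elements are $r$-close, for an
$r$ depending only on the generators. Let $W$ be the set of endpoints of the
common arcs. Since $b^{-1}b'$ is supported on $W$, we have $M-W=M'-W$.
In particular $\mu(g')\leq\mu(g)+r$.

Go through $M\cup M'$ in increasing order, maintaining a family of common arcs
whose endpoints include $W$. If the next point is an endpoint, then by Lemma
\ref{lift} lifting it in either path leaves the family unchanged. Otherwise it
belongs to both $M$ and $M'$, and we run the two lifts together at the cost of
two more arcs. The two paths thus stay boundedly close until they reach $h(g)$
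and $h(g')$. By Lemma \ref{states}(2), these elements are at bounded distance
in $H$, and Theorem \ref{H} completes the proof.
\end{proof}

\subsection{The dependence on the defect}\label{limits}

A sharper estimate would not turn Theorem \ref{Tstar} into the theorem of
\cite{FK2}, because erasing strands can greatly increase the word length
in $T^*$.

\begin{proposition}
The combing of $T^*$ constructed above is not asynchronously bounded.
\end{proposition}
\begin{proof}
An element of $B_\infty$ of length $\ell$ in $T^*$ is a product of $O(\ell)$
elementary braids. Between consecutive ones, insert at most three slides which
bring the vacant points to $Z$, followed by their inverses. We obtain a product
of $O(\ell)$ elements of $B_\infty$, each made of at most seven elementary
braids and hence of bounded exponent sum. So the exponent sum is $O(\ell)$.

Let $k_0,k_1\in T$ be supported in $[0,\frac12]$ and $[\frac12,\frac34]$
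respectively, with $k_0(t)=\frac t2$ and $k_1(\frac12+t)=\frac12+\frac t2$ for
$0\leq t\leq\frac18$. Regard them as elements of $H$ with trivial braid.
Let $k=k_0k_1$, and let $\tau$ be a half twist along the chord from $\frac18$
to $\frac58$. The element
\[\gamma=k_1^m(k\tau)^mk^{-m}k_1^{-m}\]
has length $O(m)$. It is the product of the half twists along the pairwise
crossing chords from $y_i=2^{-i-3}$ to $z_i=\frac12+2^{-m-i-3}$, for
$i=1,\dots,m$.

The braid $\gamma^2$ is pure. For $i<j$, the strands starting at $y_i$ and
$y_j$ cross the disk in this order and return in this order. Their linking
number is therefore $\pm1$, with the same sign for all pairs. Our combing
erases all the $z_i$ before any $y_i$. Hence the path of $\gamma^2$ passes
within a fixed distance of a braid of exponent sum $\pm m(m-1)$, whose length
is at least a constant times $m^2$. In an asynchronously bounded combing, this
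path would stay within distance $O(m)$ of the identity.
\end{proof}

This concerns only our normal form, and does not contradict \cite{FK2}.
A proof of the uniform statement along these lines would need a different way
of simplifying the braid, and we have not found one.

{\small
\begin{thebibliography}{99}

\bibitem{AM} B.~Allen and I.~Munro, {\em Self-organizing binary search trees},
J. ACM 25 (1978), 526--535.

\bibitem{Ar} E.~Artin, {\em Theory of braids}, Ann. of Math. 48 (1947),
101--126.

\bibitem{BBJM} J.~Belk, C.~Bleak, MJ~Johnson and F.~Matucci,
{\em Thompson's group $F$ is not automatic}, arXiv:2612.37669.

\bibitem{Bi} J.~Birman, {\em Braids, links, and mapping class groups},
Ann. of Math. Studies 82, Princeton Univ. Press, 1974.

\bibitem{BKL} J.~Birman, K.~H.~Ko and S.~J.~Lee, {\em A new approach to the
word and conjugacy problems in the braid groups}, Adv. Math. 139 (1998),
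322--353.

\bibitem{Br} M.~Bridson, {\em Combings of semidirect products and 3-manifold
groups}, Geom. Funct. Anal. 3 (1993), 263--278.

\bibitem{CFP} J.~Cannon, W.~Floyd and W.~Parry, {\em Introductory notes on
Richard Thompson's groups}, Enseign. Math. 42 (1996), 215--256.

\bibitem{De} P.~Dehornoy, {\em On the rotation distance between binary trees},
Adv. Math. 223 (2010), 1316--1355.

\bibitem{FK1} L.~Funar and C.~Kapoudjian, {\em The braided Ptolemy-Thompson
group is finitely presented}, Geom. Topol. 12 (2008), 475--530.

\bibitem{FK2} L.~Funar and C.~Kapoudjian, {\em The braided Ptolemy-Thompson
group is asynchronously combable}, Comment. Math. Helv. 86 (2011), 707--768.
We refer to the version arXiv:math/0602490.

\bibitem{GLU} A.~Genevois, A.~Lonjou and C.~Urech, {\em Asymptotically rigid
mapping class groups I: Finiteness properties of braided Thompson's and
Houghton's groups}, arXiv:2010.07225.

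\bibitem{GS} P.~Greenberg and V.~Sergiescu, {\em An acyclic extension of the
braid group}, Comment. Math. Helv. 66 (1991), 109--138.

\bibitem{Kn} D.~Knuth, {\em The art of computer programming}, vol. 4A,
Addison-Wesley, 2011.

\bibitem{Ko} Y.~Kodama, {\em Quasi-retracts of Thompson's groups $F$ and $T$},
arXiv:2612.18263.

\bibitem{Mi} M.~Migliorini, {\em Thompson's group $T$ has quadratic Dehn
function}, Forum Math. Sigma 13 (2025).

\bibitem{Mo} L.~Mosher, {\em Mapping class groups are automatic},
Ann. of Math. 142 (1995), 303--384.

\end{thebibliography}
}
\end{document}
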